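# The Pole and the Line Shape of the $X(3872)$ at Next-to-Next-to-Leading Order in Effective Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Galilean-invariant effective field theory for $D^0$, $\bar D^0$ and $\pi^0$, the pole equation of the $X(3872)$ is known to next-to-leading order (NLO). We extend it to N$^2$LO, where two-pion exchange and intermediate $d$-waves appear, without expanding in $m_\pi/m_D$. The three-loop term is reduced to a single integral over elementary functions and renormalized. We obtain the width in closed form, with one expression that covers bound states, the threshold region and virtual states. The same functions give the line shape in $D^0\bar D^0\pi^0$ production. At a binding energy of 57 keV, the N$^2$LO pion correction to the width is $+0.16$ keV for a bound state and $-1.0$ keV for a virtual state.

## I. Introduction

The $X(3872)$, discovered by Belle in 2003 [1], lies very close to the $D^0\bar D^{0*}$ threshold. Its distance $\delta_X$ from threshold is comparable to the $D^{0*}$ width, so its pole cannot be read off from a peak. A recent fit to LHCb and BESIII data finds $\delta_X=160^{+74}_{-57}$ keV and favors a bound state at $2.7\sigma$ [2].

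In 2004, Voloshin calculated the decay to $D^0\bar D^0\pi^0$ from the universal wave function [3]. Braaten and Lu derived zero-range line shapes for bound and virtual states [4]. Fleming *et al.* introduced XEFT, in which pions are perturbative, and found the first correction to Voloshin's rate [5]. Their result, extended in Ref. [6], has the same order in the pion coupling as the width derived here. However, it treats virtual pions as static, leaves the phase-space integral to be done numerically, and applies only to a bound state whose peak has Breit-Wigner form. Braaten made XEFT Galilean invariant [7]. With He and Jiang he obtained the amplitude and the pole at NLO, that is, to two loops [8]. Pion exchange is also kept to first order in Refs. [9, 10], while Refs. [2, 11, 12] iterate it numerically at finite cutoff.

In 2018, Schmidt, Jansen and Hammer (SJH) related the binding energy, the width and the line shape of a bound $X$ numerically at NLO [13]. They left open a strict N$^2$LO treatment of $d$-waves, whether a single contact interaction suffices at that order, and the continuation to a virtual state.

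The present work addresses these three points. We calculate all three-loop diagrams of the neutral theory with exact recoil, which to our knowledge has not been done before. The closest calculation is the one for two nucleons with static pions [14]. Our main results are the renormalized pole equation (16), the width (18) and the production rate (26).

Sections II and III fix the Lagrangian and the $D^{0*}$ propagator. Section IV derives the main results, which are discussed in Sec. V. We summarize in Sec. VI and evaluate the integrals in two appendices.

## II. EFT Lagrangian

We omit charge labels and use the Lagrangian of Ref. [13],

$$
\begin{aligned}
\mathcal L={}&\sum_{\varphi=D,\bar D,\pi}\varphi^\dagger\Big(i\partial_0+\frac{\nabla^2}{2m_\varphi}\Big)\varphi-\frac{C_0}{2}\big|\bar D\boldsymbol D+D\bar{\boldsymbol D}\big|^2+\dots\\
&+\Big\{\boldsymbol D^\dagger\big(i\partial_{\rm cm}-\delta_0+\tfrac i2\Gamma_{D\gamma}\big)\boldsymbol D+g\big[\boldsymbol D^\dagger\!\cdot(\pi\overleftrightarrow{\boldsymbol\nabla}D)+{\rm H.c.}\big]+(D\to\bar D)\Big\}.
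\end{aligned}\tag{1}
$$

The vector field $\boldsymbol D$ describes the $D^*$, the derivatives are Galilean invariant, and $\delta_0$ is real. With the reduced masses $\mu$ of $D\pi$ and $\mu_*$ of $D\bar D^*$, we define

$$
\alpha=\cos\phi=\frac{m_D}{m_D+m_\pi}=0.93250,\quad s=\sin\phi,\quad r=s^2=\frac{\mu}{\mu_*},\quad \ell=\frac\pi2-\phi,\quad t=\tan\frac\phi2 .\tag{2}
$$

We count orders in $g^2$ as in Ref. [8], with $\Gamma_{D\gamma}=\mathcal O(g^2)$. The terms in the ellipsis then enter through two quantities.

First, momentum-independent $D\bar D^*$ interactions replace $4\pi/[(2\mu_*)^{3/2}C_0]$ by a function $P(E)$ that is analytic near threshold. Charged $D^+D^{-*}$ loops with contact vertices can be summed into $P$ to all orders. The function is real, except for a term ${\rm Im}\,P=\mathcal O(g^4)$ from short-distance decays. Its slope defines a short-range effective range $r_s=-2P'/\sqrt{2\mu_*}$.

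Second, the direct coupling to $D\bar D\pi$ ($B_1$ in Refs. [5, 8]) adds a real constant $\xi=\mathcal O(g^2)$ to the $D\bar D^*$ wave function. The two-derivative vertex $C_2$ cancels an adjacent propagator and therefore only shifts $\xi$ and $P$.

## III. Two-Body Sector: The $D^{0*}$ Resonance

Let $E$ be the energy relative to the $D\bar D\pi$ threshold. We write the spectator momentum as $\sqrt{2\mu_*}\,\boldsymbol x$ and the relative $D\pi$ momentum as $\sqrt{2\mu}\,\boldsymbol y$, so that the kinetic energy is $x^2+y^2$. Further, let $\kappa=\sqrt{-E-i\epsilon}$ and $a=\sqrt{x^2+\kappa^2}$. In dimensional regularization, the full $D^*$ propagator [13] is

$$
-\frac1{x^2+\gamma_0^2-ha^3},\qquad \gamma_0^2=\delta_0-\tfrac i2\Gamma_{D\gamma}-E,\qquad h=\frac{g^2\mu(2\mu)^{3/2}}{6\pi}.\tag{3}
$$

It has a pole at the $D\pi$ energy $E_*=\delta-i\Gamma_*/2$, where $\Gamma_*=\Gamma_{D\pi}+\Gamma_{D\gamma}$. With $w=-i\sqrt{E_*}$, the pole condition reads

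$$
\gamma_0^2=\gamma^2+hw^3,\qquad \gamma^2\equiv E_*-E .\tag{4}
$$

Hence $\delta_0=\delta+\mathcal O(h^2)$ and $\Gamma_{D\pi}=2h\delta^{3/2}+\mathcal O(h^3)$. We adopt the SJH values $\delta=7.04$ MeV, $\Gamma_{D\pi}=34.7$ keV and $\Gamma_{D\gamma}=18.9$ keV. They give $\chi\equiv\Gamma_{D\pi}/(2\delta)=2.464\times10^{-3}$.

## IV. Three-Body Sector: The $X(3872)$

### A. Pole Equation

Exchanging the roles of $D$ and $\bar D$ is the reflection

$$
\boldsymbol x'=-\alpha\boldsymbol x+s\boldsymbol y,\qquad \boldsymbol y'=s\boldsymbol x+\alpha\boldsymbol y .\tag{5}
$$

In the $C=+$ channel, the self-energy and the pion-exchange potential combine to $-hU$, where

$$
(U\boldsymbol f)(\boldsymbol x)=a^3\boldsymbol f(\boldsymbol x)+\frac{3}{2\pi^2}\int d^3y\,\frac{\boldsymbol y\;\boldsymbol y'\!\cdot\boldsymbol f(\boldsymbol x')}{a^2+y^2}.\tag{6}
$$

This operator is symmetric and contains all partial waves. Summing the contact interactions produces the denominator $\mathcal D=P+\langle1|(x^2+\gamma_0^2-hU)^{-1}|1\rangle$, with the measure $d^3x/(2\pi^2)$. The $X$ is a zero of $\mathcal D$. We expand in $h$ and include $\xi$, using $U1=(1+\alpha)a^3$:

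$$
\mathcal D=P-\gamma_0+h\,\Pi_1(\kappa,\gamma_0)+h^2\,\Pi_2(\kappa,\gamma_0)+2(1+\alpha)\xi h\,\Pi_\xi(\kappa,\gamma_0)+\mathcal O(h^3).\tag{7}
$$

Here $\Pi_1=\langle GUG\rangle$, $\Pi_2=\langle GUGUG\rangle$ and $\Pi_\xi=\langle Ga^3\rangle$, with $G=1/(x^2+\gamma^2)$. We regard them as functions of two independent variables $\kappa$ and $\gamma$, with $w^2=\kappa^2-\gamma^2$.

### B. Reduction of the Three-Loop Diagrams

Since $U$ is symmetric, $\Pi_2$ only involves the square of the one-loop vertex $\Phi=UG$. Appendix A gives

$$
\Phi^{ij}=a^3G\,\delta^{ij}+\frac3{s^3}F^{ij},\qquad F^{ij}=\frac{X_L}{4\alpha^2x^3}\hat x^i\hat x^j-\frac{X_T}{8\alpha^2x^3}(\delta^{ij}-\hat x^i\hat x^j),\tag{8}
$$

$$
\begin{aligned}
X_L&=n\tilde nL+\alpha x\big[san-\gamma(n+2\alpha^2x^2)\big],\\
X_T&=\Delta L+\alpha x\big[sa\tilde n-\gamma(n-2x^2)\big],
\end{aligned}\tag{9}
$$

where $\eta=\gamma^2-r\kappa^2$ and

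$$
L=\arctan\frac{\alpha x}{sa+\gamma},\qquad n=x^2+\eta,\qquad \tilde n=n-2rx^2,\qquad \Delta=n^2+4rw^2x^2 .\tag{10}
$$

The traceless part of $F$ is the $d$-wave. With $\Omega=(1+\alpha^2)\kappa^2-\gamma^2$, the $s$-wave part is

$$
{\rm tr}F=\frac{s^3a-(1+\alpha^2)\gamma}{2\alpha}-\frac{r\,(x^2+\Omega)L}{2\alpha^2x}.\tag{11}
$$

All diagrams are now single integrals:

$$
\begin{aligned}
\Pi_1&=\frac2\pi\int_0^\infty\!dx\,x^2G\Big[a^3G+\frac{{\rm tr}F}{s^3}\Big],\qquad \Pi_\xi=\frac2\pi\int_0^\infty\!dx\,x^2a^3G,\\
\Pi_2&=\frac2\pi\int_0^\infty\!dx\,x^2G\Big[a^6G^2+\frac{2a^3G\,{\rm tr}F}{s^3}+\frac{3\,(2X_L^2+X_T^2)}{32\alpha^4r^3x^6}\Big].
\end{aligned}\tag{12}
$$

### C. Renormalization

In $d$ dimensions, $\Phi$ has no pole at $d=3$. Poles can thus only come from the $1/x$ terms in the large-$x$ expansions of the integrands in Eq. (12). The expansion coefficients are real homogeneous polynomials in $\kappa^2$ and $\gamma$. Terms odd in $\gamma$ contain the one-loop bubble, which is proportional to $\gamma^{d-2}$.

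For $\Pi_1$, the coefficient of $1/x$ is $B=B_\kappa\kappa^2+B_\gamma\gamma^2$, with

$$
B_\kappa=\frac32+\frac1{2\alpha}-\frac{(1+\alpha^2)\ell}{2\alpha^2s}=-1.539,\qquad B_\gamma=-2-\frac1\alpha+\frac{\ell}{\alpha^2s}=0.753 .\tag{13}
$$

This pole and that of $\Pi_\xi$ are polynomials in $E$ and are absorbed in $P$.

For $\Pi_2$, the coefficient has degree three. It is therefore the bubble times a polynomial linear in $\kappa^2$ and $\gamma^2$. We remove it by multiplying $\mathcal D$ by a factor $1+h^2\times({\rm polynomial})$, which redefines $P$ and the production vertex but does not move the zero.

No other divergences occur. Finite terms of these two forms are a matter of convention. We may therefore define the integrals in $d=3$ by cutting them off at $x=\Lambda$, dropping powers of $\Lambda$, and replacing $\log\Lambda$ by the logarithm of a renormalization scale.

For $\Pi_1$ we drop a further real polynomial. With $\gamma=\kappa\sin\beta$, $w=\kappa\cos\beta$ and $\phi_\pm=\phi/2\pm\beta$, Appendix A yields

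$$
\Pi_1=\frac{(1+\alpha^2)\gamma^2}{2\alpha s^3}+\frac2\pi\Big\{B\log\frac\lambda\kappa+\Big(\frac\pi2-\beta\Big)\Big[\frac{w(w^2-3\gamma^2)}{2\gamma}-\frac{w\gamma}\alpha\Big]-\frac{\Omega-\gamma^2}{2\alpha^2s}\,j\Big\},\tag{14}
$$

$$
j=-\frac\pi2\log\frac{\sin\phi_+}{\sin(\phi/2)}-\frac\pi4\log\frac{\cos\phi_+}{\cos\phi_-}+\frac{\mathcal C(2\phi_+)+\mathcal C(2\phi_-)-2\,\mathcal C(\phi)}4 ,\tag{15}
$$

where $\mathcal C(\psi)=\int_0^\psi d\psi'\,\psi'\cot\psi'=\psi\log(2\sin\psi)+\frac12{\rm Cl}_2(2\psi)$. Equation (14) with $\lambda=\sqrt\delta$ defines our scheme, and hence $r_s$.

### D. Expansion at the Complex Threshold

Equation (7) is singular at $\gamma_0=0$. As in complex-mass schemes [7, 15], we re-expand it around the physical $D^*$ pole. Inserting Eq. (4) gives

$$
\begin{aligned}
\mathcal D&=P-\gamma+h\hat\Pi_1+h^2\hat\Pi_2+2(1+\alpha)\xi h\,\Pi_\xi+\mathcal O(h^3),\\
\hat\Pi_1&=\Pi_1-\frac{w^3}{2\gamma},\qquad \hat\Pi_2=\Pi_2+w^3\frac{\partial\Pi_1}{\partial\gamma^2}\Big|_\kappa+\frac{w^6}{8\gamma^3}.
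\end{aligned}\tag{16}
$$

We now show that these coefficients are analytic in $\gamma$ for $|\gamma|<t|w|$ at fixed $w$. This disk corresponds to $|E-E_*|<246$ keV on both sheets.

By homogeneity it suffices to take $w>0$. The integrands are even in $x$. Apart from the poles of $G$, their singularities lie at $x=\pm i\kappa$ and $x=\pm i(sw+\alpha\gamma)$. Since $s-\alpha t=t$, these points stay outside the strip $|{\rm Im}\,x|\le tw$. We shift the contour to the edge of the strip and pick up the residue at $x=i\gamma$. The shifted integral is analytic in $\gamma$, and the residue has at most a pole at $\gamma=0$.

To find this pole, note that $\Phi-w^3G$ is regular and equals $w(3/2-\alpha/r)\delta^{ij}$ at $x=\gamma=0$. Together with Eq. (14), this gives

$$
\Pi_2=\frac{w^6}{8\gamma^3}+\frac{w^4}{\gamma}\Big(\frac32-\frac\alpha r\Big)+\mathcal O(1),\qquad
\Pi_1=\frac{w^3}{2\gamma}+{\rm const}+\gamma w\Big(\frac{2\alpha}r-\frac32\Big)+\mathcal O(\gamma^2).
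$$

Using $\partial w/\partial\gamma^2|_\kappa=-1/(2w)$, all negative powers of $\gamma$ cancel in Eq. (16).

### E. $X(3872)$ Width at N$^2$LO

Let the zero of $\mathcal D$ lie at $E_X=\delta-\delta_X-i\Gamma_X/2$. We label it by $\rho={\rm Re}\,\gamma/\sqrt\delta$ and define $\gamma_X=\rho\sqrt{2\mu_*\delta}$. Bound states have $\rho>0$ and virtual states have $\rho<0$.

The real part of $\mathcal D=0$ fixes the constant term of $P$. At fixed $0<\rho<1$, we expand Eq. (7) around the point $E=\delta(1-\rho^2)$, $\Gamma_{D\gamma}=0$. Terms quadratic in the widths are real at $\mathcal O(h^2)$, so

$$
\Gamma_X\,\partial_E{\rm Re}\,\mathcal D+\Gamma_{D\gamma}\,\partial_{\delta_0}{\rm Re}\,\mathcal D=2\,{\rm Im}\,\mathcal D+\mathcal O(h^3).\tag{17}
$$

Solving for the width gives

$$
\Gamma_X=\frac{\Gamma_{D\pi}\,(f_1+\chi f_2+\xi\delta\,f_\xi)+\Gamma_{D\gamma}\,(1-\chi\sigma_2)+4\rho\sqrt\delta\;{\rm Im}\,P}{1-\gamma_Xr_s-\chi\sigma_1}+\mathcal O(h^3).\tag{18}
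$$

The functions below are written in units $\delta=1$, with

$$
R^2=1-\rho^2,\qquad \eta=r+\alpha^2\rho^2,\qquad \omega=1+\alpha^2+r\rho^2,\qquad v=rR^4+4\rho^2 .
$$

The three-body cuts $f_k=2\rho\,{\rm Im}\,\Pi_k$ for $k=1,2$ and $f_\xi=4(1+\alpha)\rho\,{\rm Im}\,\Pi_\xi$ are evaluated in Appendix B:

$$
\begin{aligned}
f_1&=(1-\rho)^3-\frac{\rho(1-\rho)^2}\alpha+\frac{\rho\,\omega\,\vartheta_2}{\alpha^2s},\\
f_2&=2\rho\Big(S+\frac{3I}{32\alpha^4r^3}\Big),\qquad f_\xi=\tfrac12(1+\alpha)\rho(1-\rho)^3(3+\rho).
\end{aligned}\tag{19}
$$

The diagrams with one self-energy and one pion exchange give

$$
\begin{aligned}
S={}&-\frac{(1+\alpha^2)(1-\rho)^3}{2\alpha s^3}-\frac{(2+3\omega)H}{2\alpha^2s}\\
&+\frac1{\alpha s}\Big[\frac{\omega R^2}v+(1+\omega)(1-\rho)+\frac{(1-\rho)^2[2+\rho-2r(1-\rho)]}6\Big].
\end{aligned}\tag{20}
$$

Two-pion exchange, with $s$- and $d$-wave intermediate states, gives

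$$
\begin{aligned}
\rho^4I={}&r^2\big[2r^2(1-\rho^4)^2+v^2\big]\mathcal M-2\alpha sr^2(1+\rho^2)(3v-8\rho^2)H\\
&-2\alpha\rho\,(c_1\vartheta_1+c_2\vartheta_2)+s\,c_3\log\eta+2\alpha^2s\rho^2c_0 .
\end{aligned}\tag{21}
$$

The polynomials are

$$
\begin{aligned}
c_0&=-4r^2+\tfrac43r(7-r)\rho^2-8r\alpha^2\rho^3+\tfrac43(12-31r+16r^2)\rho^4-8\alpha^2(2-3r)\rho^5,\\
c_1&=-3r^3-r^2(2-r)\rho^2+r(16-48r+31r^2)\rho^4+\tfrac13(48-136r+134r^2-55r^3)\rho^6,\\
c_2&=3r^3+r^2(2-r)\rho^2+r(8-8r+r^2)\rho^4+3r^2(2-r)\rho^6,\\
c_3&=r^2\big[-3r-(4-r)\rho^2+\tfrac13(44-35r)\rho^4+3r\rho^6\big],
\end{aligned}\tag{22}
$$

and the transcendental functions are

$$
\begin{aligned}
\vartheta_1&=\ell-\arctan\frac{\alpha\rho}s,\qquad \vartheta_2=\ell-\arctan\frac{2\alpha\rho}{s(1+\rho^2)},\qquad H={\rm artanh}\frac{\alpha R^2}{1+\rho^2},\\
\mathcal M&=\frac1{2\rho}{\rm Im}\big[{\rm Li}_2(u_+^2)-2\,{\rm Li}_2(u_+u_-)+{\rm Li}_2(u_-^2)\big],\qquad u_\pm=\frac R{1+i\rho\,t^{\pm1}} .
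\end{aligned}\tag{23}
$$

Finally, $\sigma_1$ and $\sigma_2$ are the $\gamma$-derivatives of $N={\rm Re}\,\Pi_1$ at fixed $w$ and at fixed $\kappa$, respectively. By dimensional analysis,

$$
\sigma_1=N'(\rho),\qquad \sigma_2=R^2N'(\rho)+2\rho\,(N-B/\pi).\tag{24}
$$

Setting $\beta=ib$ with $b={\rm artanh}\,\rho$ in Eq. (14), we have $B=B_\gamma\rho^2-B_\kappa R^2$ and

$$
\begin{aligned}
N&=\frac{(1+\alpha^2)\rho^2}{2\alpha s^3}+\frac2\pi\Big\{-B\log R+\Big(\frac{1+3\rho^2}{2\rho}+\frac\rho\alpha\Big)b+\frac{\omega\,{\rm Re}\,j}{2\alpha^2s}\Big\},\\
{\rm Re}\,j&=-\frac\pi4\log\frac{1+\rho^2/t^2}{R^2}+\frac12{\rm Re}\big[\mathcal C(\phi+2ib)-\mathcal C(\phi)\big].
\end{aligned}\tag{25}
$$

We derived Eq. (18) for $\rho>0$. However, Eq. (16) determines ${\rm Im}\,\gamma$ as a power series in $h$ whose coefficients are analytic in $\rho$ for $|\rho|<t$, as long as $\gamma_Xr_s\neq1$. The same is true of $\Gamma_X=\Gamma_*+4\,{\rm Re}\,\gamma\,{\rm Im}\,\gamma$. By analytic continuation, Eq. (18) therefore holds for $-t<\rho<1$, with an error that stays $\mathcal O(h^3)$ at threshold.

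### F. $D^0\bar D^0\pi^0$ Production Rate

A short-range source of strength $\mathcal F$ produces the $D\bar D^*$ wave function $\mathcal F\psi/\mathcal D$. Attaching the decay vertex to either vector meson, we obtain

$$
\begin{aligned}
\frac{d\Gamma}{dE}&=\frac{|\mathcal F|^2}{|\mathcal D|^2}\,\frac h{8\pi^3}\sum_j\int d^3x\,d^3y\;\delta(E-x^2-y^2)\,\big|y^i\psi^{ij}(\boldsymbol x)+y'^i\psi^{ij}(\boldsymbol x')\big|^2,\\
\psi^{ij}&=(G+\xi)\,\delta^{ij}+hG\,\big(\Phi^{ij}-w^3G\,\delta^{ij}\big).
\end{aligned}\tag{26}
$$

The phase-space integral has relative error $\mathcal O(h^2)$, like the width.

## V. Results

### A. $X(3872)$ Width

Table I lists values of the closed formulas. To isolate the pion effects, we set $r_s=\xi={\rm Im}\,P=0$. The NLO width is then $\Gamma_{D\gamma}+\Gamma_{D\pi}f_1$.

**Table I.** Width of the $X(3872)$. Negative $\rho$ denotes a virtual state. Energies are in keV, and input errors of a few percent are not shown.

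| $\rho$ | $\delta_X$ | $f_1$ | $f_2$ | $\sigma_1$ | $\sigma_2$ | $\Gamma_X$ (NLO) | $\Gamma_X$ (N$^2$LO) |
|---|---|---|---|---|---|---|---|
| $-0.15$ | 158 | 0.079 | $-29.69$ | 1.05 | 1.15 | 21.65 | 19.11 |
| $-0.09$ | 57 | 0.534 | $-13.03$ | 2.18 | 2.22 | 37.43 | 36.41 |
| 0 | $\approx0$ | 1 | 0 | 0 | 0 | 53.60 | 53.60 |
| 0.09 | 57 | 1.086 | 4.18 | $-2.18$ | $-2.22$ | 56.59 | 56.74 |
| 0.15 | 158 | 0.992 | 2.85 | $-1.05$ | $-1.15$ | 53.34 | 53.50 |

Two comparisons with earlier work are possible. At $\delta_X=57$ keV, our NLO shift of $+2.99$ keV reproduces the $+3$ keV that SJH found numerically for the self-energy and $s$-wave exchange. For $r\to0$ at fixed $\rho/s$, we get $\sigma_1\to2\rho(4\rho^2-r)/[s^3(4\rho^2+r)]$. This reproduces the wave-function factor in Eq. (23) of Ref. [5].

Near threshold, the width is

$$
\Gamma_X=\Gamma_*+\rho\big[(3.079+56.2\chi)\,\Gamma_{D\pi}+0.34\chi\,\Gamma_{D\gamma}\big]+\mathcal O(\rho^2).\tag{27}
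$$

The N$^2$LO term changes the slope by 4.5%. Thus the tensor force does not spoil the expansion at this order, in contrast to the two-nucleon case [14].

The short-range constants matter more, as anticipated in Ref. [5]. At $\rho=0.09$, a change of $r_s$ by 1 fm changes $\Gamma_X$ by about 3 keV, and $\xi$ contributes $7.0\,\xi\delta$ keV. The analytic charged-loop correction of SJH corresponds to $r_s\approx-0.94$ fm. This value gives $\Gamma_X=54.1$ keV, within their NLO band of $(52.5\pm2.2)$ keV.

### B. Contact Interaction

SJH asked whether $C_0$ alone can produce the $X$ for every cutoff once $d$-waves are included perturbatively. Since $1/C_0$ enters Eq. (7) linearly, it can always be tuned to fix $\rho$. The width, however, is then cutoff dependent. If $P$ is a real constant, $\lambda$ is replaced by the cutoff, and Eq. (18) gives

$$
\frac{d\Gamma_X}{d\log\Lambda}=\frac{4\chi\rho}\pi\big[(B_\kappa+B_\gamma)\Gamma_X-B_\gamma\Gamma_{D\gamma}\big].\tag{28}
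$$

At $\rho=0.09$ this equals $-0.017$ keV, which is small but not zero. A cutoff-independent N$^2$LO width requires both $r_s$ and ${\rm Im}\,P$ to run. The need for an energy-dependent counterterm in the amplitude was already found in Refs. [7, 8].

### C. Line Shape and Virtual State

Equations (16) and (26) give the line shape without solving an integral equation. For a short-distance decay such as $J/\psi\,\pi^+\pi^-$, it is proportional to $|\mathcal D|^{-2}$. Because $\mathcal D$ is analytic at $\gamma=0$, a fit can pass continuously from bound to virtual states. Along the pole trajectory,

$$
\delta_X=\delta\rho^2-\frac{(\Gamma_X-\Gamma_*)^2}{16\,\delta\rho^2}.\tag{29}
$$

For the parameters of Table I, the pole changes sheets about 0.1 keV above the nominal threshold. The width depends strongly on the sheet: at $\delta_X=57$ keV it is 56.7 keV for the bound state and 36.4 keV for the virtual state.

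## VI. Summary and Outlook

We have calculated the pole equation of the $X(3872)$ to three loops in the Galilean-invariant theory of neutral mesons and shown that it is renormalized by local terms. The N$^2$LO width follows in closed form for bound and virtual states, and the line shape follows from elementary integrands. The pion corrections are small, so the uncertainty of the width is dominated by short-range constants.

Our result is complete at N$^2$LO for the Lagrangian of Sec. II in the counting of Ref. [8]. Several effects lie outside it:

- Charged-pion exchange and photon exchange are represented only through $P$ and $\xi$.
- Hidden-charm decays enter through ${\rm Im}\,P$, which must be fitted. Table I is therefore not a prediction of the total measured width.
- Relativistic corrections are of higher order in this counting, although SJH assign them to N$^2$LO. They may be as large as the 0.16 keV found above.
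- We omit $s$-wave $D\bar D$ and $D\pi$ rescattering. Renormalization does not require it [8], but it can be sizable [6].

The vertex (8) holds for arbitrary $\kappa$ and $\gamma$. It can thus serve as the starting point for explicit charged pions and for the $T_{cc}^+$.

## Appendix A: One- and Two-Loop Integrals

Let $\boldsymbol u=s\boldsymbol y$, and let $u_\parallel$ be its component along $\boldsymbol x$. We write

$$
[Y]=\int\frac{d^3u}{2\pi^2}\frac{Y}{(u^2+ra^2)\big((\boldsymbol u-\alpha\boldsymbol x)^2+\gamma^2\big)} .
$$

Equation (6) gives $F^{ij}=[u^i(r\boldsymbol x+\alpha\boldsymbol u)^j]$. The scalar integral is $[1]=L/(\alpha x)$. The difference of the two denominators is $2\alpha xu_\parallel-\tilde n$, and $\int d^3u\,[2\pi^2(u^2+c^2)]^{-1}=-c$. It follows that

$$
[u^2]=-\gamma-ra^2[1],\qquad [u_\parallel]=\frac{sa-\gamma+\tilde n[1]}{2\alpha x},\qquad [u_\parallel^2]=-\frac\gamma2+\frac{\tilde n[u_\parallel]}{2\alpha x}.
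$$

The longitudinal and transverse parts of $F$ are $\alpha[u_\parallel^2]+rx[u_\parallel]$ and $\alpha([u^2]-[u_\parallel^2])/2$. This yields Eqs. (8) and (9).

With $t_\pm=sw\pm\alpha\gamma$ and $a_\pm=\pm\alpha w-s\gamma$, we have $\Delta=(x^2+t_+^2)(x^2+t_-^2)$ and

$$
\mathcal K\equiv a\frac{dL}{dx}=\frac12\Big(\frac{t_+}{a-a_+}-\frac{t_-}{a-a_-}\Big)=\frac{\alpha}{\Delta}\Big\{s\big[(w^2-\gamma^2)x^2-\kappa^2\eta\big]+\gamma an\Big\}.\tag{A1}
$$

We substitute $x=\kappa\sinh\theta$ and use $\int_0^\infty d\theta/(\cosh\theta-\cos\psi)=(\pi-\psi)/\sin\psi$. Let $\bar\beta=\pi/2-\beta$ and $l=\log(\lambda/\kappa)$. Up to real polynomials,

$$
\begin{aligned}
\int dx\,x^2aG&=(\tfrac12\kappa^2-\gamma^2)\,l-\gamma w\bar\beta,\\
\int dx\,x^2a^3G^2&=(\tfrac32\kappa^2-2\gamma^2)\,l+\frac{w(w^2-3\gamma^2)}{2\gamma}\bar\beta,\\
\int dx\,xL&=\alpha s\big[\gamma w\bar\beta-\tfrac12(w^2-\gamma^2)\,l\big].
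\end{aligned}
$$

The last line follows from Eq. (A1) by partial integration.

The remaining integral is $\int dx\,xLG=\ell\,l+j(\beta)+{\rm const}$. As a two-loop integral it is symmetric in its two $D^*$ propagators. Its $\gamma$-derivative is therefore twice the one obtained by differentiating $L$ alone:

$$
\begin{aligned}
\frac{dj}{d\beta}&=-2\alpha w\int_0^\infty\frac{dx\,x^2G}{(a-a_+)(a-a_-)}\\
&=-\frac\pi2\cot\phi_++\frac\pi4(\tan\phi_++\tan\phi_-)+\phi_+\cot2\phi_+-\phi_-\cot2\phi_- .
\end{aligned}
$$

Integrating with $j(0)=0$ gives Eq. (15), and collecting terms gives Eq. (14).

## Appendix B: The Three-Body Cut

We set $\delta=1$, $\gamma=\rho$, $w=-i$, $\kappa=-iR$ and $z=x^2$, so that $a^2G=1-G$. The integrands in Eq. (12) are complex only for $x<R$. There we put $x=R\sin\tau$ and $a=-iR\cos\tau$. The map $\tau\to\pi-\tau$ conjugates an integrand $f$, and $f$ is even in $x$. Hence

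$$
{\rm Im}\,\frac2\pi\int_0^\infty dx\,f=\overline{af}\equiv\int_0^{2\pi}\frac{d\tau}{2\pi}\,af .\tag{B1}
$$

Rational terms of $f$ that are even in $a$ drop out, in particular $a^6x^2G^3$.

### 1. Basic averages

With $q=\sqrt{(1-\rho)/(1+\rho)}$, factorizing the argument of the arctangent gives

$$
L=\frac{\mathcal G(e^{i\tau})-\mathcal G(e^{-i\tau})}{2i},\qquad \mathcal G(\zeta)=\log\frac{1+qe^{-i\phi}\zeta}{1-qe^{i\phi}\zeta}.
$$

For $c=\kappa(p+1/p)/2$ with $|p|<1$, Fourier expansion yields

$$
\overline{\frac{xL}{a-c}}=-i\,\mathcal G(p),\qquad \overline{\frac1{a-c}}=-\frac{2p}{\kappa(1-p^2)} .
$$

The poles $c=w,-w,a_+,a_-$ correspond to $p=q,\,-q,\,qe^{i\phi},\,-qe^{-i\phi}$. We have $\mathcal G(-p^*)=-\mathcal G(p)^*$, $\mathcal G(q)=H+i\vartheta_2$ and $\mathcal G(qe^{i\phi})=-\frac12\log\eta+i\vartheta_1$. Thus

$$
\overline G=\frac1\rho,\qquad \overline{xLG}=H,\qquad \overline{xLaG}=\vartheta_2,\qquad \overline{xLG^2}=\frac H2+\frac{\alpha R^2}v .
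$$

The last average is a derivative with respect to the pole of $G$ at fixed $L$. The first three Fourier coefficients of $L$ give the moments $m_k=\overline{xLa^k}$:

$$
m_0=\alpha(1-\rho),\qquad m_1=\tfrac12\alpha s(1-\rho)^2,\qquad m_2=-\tfrac16\alpha(1-\rho)^2[2+\rho-2r(1-\rho)].
$$

The rational averages are

$$
\overline{a^2zG}=-\frac{(1-\rho)^2}2,\qquad \overline{a^4zG}=\frac{(1-\rho)^3(3+\rho)}8,\qquad \overline{a^4zG^2}=\frac{(1-\rho)^3}{2\rho}.
$$

Together with $z+\Omega=1/G-\omega$, these results give $f_1$ and $f_\xi$. They also give $S=2s^{-3}\,\overline{a^4zG^2\,{\rm tr}F}$, because

$$
a^4G^2(z+\Omega)=a^2-1-\omega+(1+2\omega)G-\omega G^2 .
$$

We also need $\mathcal M=\overline{aGL^2}$. Here $aG=(W_q-W_{-q})/(2i\rho)$, where $W_p=\sum_{k\in\mathbb Z}p^{|k|}e^{ik\tau}$ is the Poisson kernel. The two terms are related by conjugation, so $\mathcal M={\rm Im}\,\overline{W_qL^2}/\rho$. The substitution $e^{i\tau}=(e^{i\tau'}+q)/(1+qe^{i\tau'})$ turns $W_q\,d\tau$ into $d\tau'$ and gives

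$$
L=\sum_{k\ge1}\frac{(-u_-)^k-(-u_+)^k}{k}\sin k\tau' .
$$

Parseval's identity then yields Eq. (23).

### 2. Two-pion exchange

By Eq. (12), $I=\overline{aG(2X_L^2+X_T^2)/z^2}$. Omitting rational terms even in $a$,

$$
2X_L^2+X_T^2=\mathcal PL^2+2\alpha x(sa\mathcal Q_1-\rho\mathcal Q_0)L-2\alpha^2s\rho\,az\,\mathcal S,
$$

$$
\begin{aligned}
\mathcal P&=2n^2\tilde n^2+\Delta^2,&\mathcal Q_0&=2n\tilde n(n+2\alpha^2z)+\Delta(n-2z),\\
\mathcal Q_1&=\tilde n(2n^2+\Delta),&\mathcal S&=2n(n+2\alpha^2z)+\tilde n(n-2z).
\end{aligned}
$$

The full integrand is regular at $x=0$. We may therefore move the $\tau$ contour slightly off the real axis and treat the terms separately, with $\overline{1/z}=\overline{a/z}=0$.

Let $p_k$ be the coefficient of $z^k$ in $\mathcal P$. Then $G\mathcal P/z^2=\mathcal P(-\rho^2)G/\rho^4+d(xA)/dx$, where

$$
A(z)=\frac{p_4z}3+p_3-\rho^2p_4+\frac{p_0-\rho^2p_1}{\rho^4z}-\frac{p_0}{3\rho^2z^2},
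$$

$$
p_4=3-8r+8r^2,\quad p_3=(12-24r+16r^2)\eta-8r,\quad p_1=(12-8r)\eta^3-8r\eta^2,\quad p_0=3\eta^4 .
$$

Partial integration around the closed contour gives

$$
I=\frac{\mathcal P(-\rho^2)}{\rho^4}\mathcal M+\overline{xL\mathcal R}-2\alpha^2s\rho\,\overline{a^2G\mathcal S/z},\qquad
\mathcal R=\frac{2\alpha aG(sa\mathcal Q_1-\rho\mathcal Q_0)}{z^2}-2A\mathcal K .\tag{B2}
$$

Since $\mathcal P(-\rho^2)=r^2[2r^2(1-\rho^4)^2+v^2]$, the first term is the first term of Eq. (21).

The function $\mathcal R$ is rational in $a$. Using Eq. (A1), its partial fractions are

$$
\begin{aligned}
\mathcal R={}&-\frac{2\alpha}{\rho^4}\big[s\mathcal Q_1(-\rho^2)+\rho a\mathcal Q_0(-\rho^2)\big]G-\frac{t_+A(-t_+^2)}{a-a_+}+\frac{t_-A(-t_-^2)}{a-a_-}\\
&-\frac{2\alpha\eta^3}{\rho^2}\frac d{da}\frac{sa-\rho}z+2\alpha\big[s(3-6r)z+sb_0-\rho b_1a\big],
\end{aligned}\tag{B3}
$$

with $3b_0=-6+25r-4r^2+(30-71r+44r^2)\rho^2$ and $3b_1=18-56r+32r^2$. The residues are

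$$
\mathcal Q_1(-\rho^2)=r^2(1+\rho^2)(3v-8\rho^2),\qquad \mathcal Q_0(-\rho^2)=c_2,\qquad t_+A(-t_+^2)=\frac{\alpha\rho c_1+isc_3}{\rho^4},
$$

and $t_-=-t_+^*$. The first line of Eq. (B3) thus produces the terms with $H$, $\vartheta_2$, $\vartheta_1$ and $\log\eta$ in Eq. (21).

The derivative term is integrated by parts once more, using $\overline{(sa-\rho)\mathcal K/z}=\alpha s(4\rho^2-\eta)/\eta^2$. Adding the polynomial part of $\mathcal R$ and the last term of $I$ in Eq. (B2), the rational contributions sum to $2\alpha^2s\,c_0/\rho^2$ with

$$
\begin{aligned}
\frac{c_0}{\rho^2}={}&\frac{\eta(4\rho^2-\eta)}{\rho^2}+\frac{(3-6r)(m_2+R^2m_0)+b_0m_0}{\alpha}-\frac{\rho\,b_1m_1}{\alpha s}\\
&-\rho\Big[(8-6r)\eta-\frac{(5-2r)(1+\rho^2)}2\Big]-\frac{3r^2-2r\rho^2+3r(2-r)\rho^4}{\rho^2}.
\end{aligned}
$$

This expands to the polynomial in Eq. (22).

### 3. Checks

The poles $\rho^{-4},\dots,\rho^{-1}$ of the individual terms in $I$ cancel, and the threshold expansion is

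$$
I=\frac{32s^3}{15}\big[(7-5r^2)\log r+2\alpha^3(7-2r)\,{\rm artanh}\,\alpha+\alpha^2(3-r)\big]-16\alpha^3r\big[(3-4r)\ell+\alpha s\big]\rho+\mathcal O(\rho^2).
$$

The term linear in $\rho$ must equal the corresponding coefficient of $\log(\Lambda/\kappa)$. The large-$x$ expansion of Eq. (9) confirms this.

For $r\to0$, the constant term gives ${\rm Im}\,\Pi_2\to(14\log2+3)/(5s^3)$. Direct integration of Eq. (12) with static pions at $\gamma=0$ gives the same value, of which $2\log2/s^3$ comes from the $s$-wave.

Finally, $I$ and $dI/d\rho$ vanish at $\rho=1$, where the three-body phase space closes.
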